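# Bisect until linear: a short proof of Sagraloff's bound for real root isolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagraloff proved that the real roots of a square-free real polynomial of degree $n$ can be isolated deterministically, from approximations of its coefficients, with $\tilde O(n(\Sigma_F+n\Gamma_F)^2)$ bit operations. Here $\Sigma_F$ and $\Gamma_F$ measure the separations and the size of the roots. We give a short proof that also sharpens his bounds on the widths of the isolating intervals. Our algorithm has one stopping rule: bisect an interval until the polynomial is nearly linear around it. One product estimate controls both the number of bisections and the widths of the intervals.

## 1. The theorem

Let $F=\sum_{i=0}^n A_ix^i\in\mathbb R[x]$ be square-free, with $n\ge2$, $|A_n|\ge1$ and complex roots $\xi_1,\dots,\xi_n$. Write $\log=\log_2$ and, as in [1], put

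$$\sigma_i=\min_{j\ne i}|\xi_i-\xi_j|,\qquad \Sigma_F=-\sum_i\log\sigma_i,\qquad \Gamma_F=\log\max_i|\xi_i|.$$

Set

$$\Gamma=\max(0,\Gamma_F),\qquad N=\Sigma_F+n\Gamma+n\log(2n).$$

Since $\sigma_i\le2^{\Gamma+1}$, we have $N\ge n\log n$.

Given $i$ and $q$, an oracle returns a binary fraction within $2^{-q}$ of $A_i$. As in [1], the oracle's own work is not charged. Numbers are stored with their binary exponents, and we pay for the digits that we read or write. The notation $\tilde O$ hides polylogarithmic factors, including the cost of handling exponents.

**Theorem.** *A deterministic algorithm computes disjoint open intervals $J_i$, one for each real root $\xi_i$ of $F$, such that $\xi_i\in J_i$ and*

$$\frac{\sigma_i}{64(n-1)}<\operatorname{width}(J_i)<\sigma_i .$$

*It requests the coefficients to $O(N)$ bits after the binary point and uses $\tilde O(nN^2)$ bit operations. If $F$ has integer coefficients of modulus less than $2^\tau$, then $N=O(n(\tau+\log n))$ and the cost is $\tilde O(n^3\tau^2)$.*

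### Relation to the original statement

The main theorem of [1] gives widths between $\sigma_i/(16n^2)$ and $2n\sigma_i$, precision $\tilde O(\Sigma_F+n\Gamma_F)$, and cost $\tilde O(n(\Sigma_F+n\Gamma_F)^2)$, with the same consequence for integer polynomials. Our theorem contains all of these guarantees.

For the widths, note that $64(n-1)\le16n^2$. Each of the two bounds improves by a factor of order $n$.

For precision and cost, [1] uses two tacit conventions. Its bounds are read as being at least a constant. It also assumes $\Gamma_F>-4\log n$, because it picks a natural number below $\Gamma_F+4\log n$. Some such conventions are necessary: $x^2-4^{-k}$ has $\Sigma_F+n\Gamma_F=-2$ for every $k$, but needs about $2k$ bits of precision.

Under these conventions, $N=O(\max(1,\Sigma_F+n\Gamma_F))$. Indeed, the open discs of radius $\sigma_i/2$ about the roots are disjoint and lie in a disc of radius $2^{\Gamma_F+1}$. Comparing areas gives $\sum_i(\sigma_i2^{-\Gamma_F})^2\le16$. The AM–GM inequality then gives $\Sigma_F+n\Gamma_F\ge\frac n2\log\frac n{16}$, which absorbs the terms $O(n\log n)$.

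The variant $\tilde O(n(\Sigma_F+n\tau)^2)$, for $|A_i/A_n|<2^\tau$, follows from Cauchy's bound $\Gamma\le\tau+1$.

## 2. Previous work and what is new

**The original proof.** Sagraloff [1] analyses three subdivision procedures: a modified Descartes method, an approximate version of it, and a further subdivision that certifies that no root was missed. The computation restarts whenever the precision is too low. The proof uses Descartes' rule with the one-circle theorem, a root perturbation theorem, estimates for the roots of $F'$, a tree bound from an earlier paper, and the Davenport–Mahler bound. According to [4], Becker [2] obtained the bound $\tilde O(n^3\tau^2)$ for the Bolzano method by a similar argument. I have not seen that thesis.

**Faster algorithms.** For integer polynomials, Pan's method [5] gives $\tilde O(n^2\tau)$. The algorithms of [3, 4, 6] accept approximate coefficients and give $\tilde O(n^3+n^2\tau)$ in the integer case. All need considerably more machinery:

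- Sagraloff and Mehlhorn [3] use Descartes' rule, Newton steps, and fast multipoint evaluation to choose safe subdivision points.
- Becker, Sagraloff, Sharma and Yap [4] use Pellet tests, Graeffe iteration, connected components of squares, and Newton steps.
- Mehlhorn, Sagraloff and Wang [6] build on Pan's approximate factorization.

**Short analyses of tree size.** The simplest that I know use the *continuous amortization* of Burr, Krahmer and Yap [7], which counts leaves by an integral; see [8, 9, 10]. They treat integer polynomials with exact arithmetic, and give neither the precision bound nor the bit bound above. Burr and Krahmer [8] integrate the reciprocal distances to the roots of $FF'$, omitting the nearest ones. They therefore also need separation bounds involving the roots of $F'$.

**This paper.** The contribution is a simpler algorithm and proof, together with the sharper widths. I do not reanalyse the particular procedure of [1], and I claim no new running-time record.

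The simplification is to stop when the constant and linear Taylor coefficients *together* dominate the others. This condition does not depend on where the nearest root lies. As a result:

- The algorithm never determines the sign of $F$ at a point, so roots at or near subdivision points need no special treatment.
- A fixed relative accuracy suffices at every node. There is no perturbation theorem, certification pass or global restart.
- Factoring out the nearest root shows when the test succeeds. Neither Descartes' rule nor the roots of $F'$ appear.

Several ingredients are borrowed. The integral count is from [7, 8]. Dominant-coefficient tests go back to Pellet, and their use with adaptive precision follows the soft tests of [11, 4]. The Taylor shift by one convolution is from [12]. The initial scaling is the classical root bound of Fujiwara. The separation estimate in Section 6 is a known one of Davenport–Mahler type, for which I include a direct proof.

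### Tools

For a polynomial $P$, let $\|P\|$ be the sum of the moduli of its coefficients. Then $\|PQ\|\le\|P\|\,\|Q\|$, and $|P(t)|\le\|P\|$ for $|t|\le1$. Beyond elementary algebra, we use three textbook facts.

1. **Rouché's theorem.** If two polynomials satisfy $|P-Q|<|Q|$ on a circle, they have equally many zeros inside it.
2. **Landau's inequality.** For $P=c\prod_i(t-\alpha_i)$, the Mahler measure $M(P)=|c|\prod_i\max(1,|\alpha_i|)$ is at most $\|P\|$ [13, Ch. 6].
3. **Fast arithmetic.** Multiplication and division with $q$ bits cost $\tilde O(q)$. Multiplying two polynomials of degree $n$ with $q$-bit integer coefficients costs $\tilde O(nq)$ [13, Chs. 8–9].

## 3. The algorithm

### Scaling

Let

$$\mu=\max_{i<n}\frac{\log\max(1,|A_i/A_n|)}{n-i}.$$

Vieta's formulas give $|A_i/A_n|\le(n2^\Gamma)^{n-i}$, so $\mu\le\Gamma+\log n$.

Approximate each $A_i$ within $1/4$. The binary exponents of these approximations give each $\log\max(1,|A_i|)$ within $2$. As $|A_n|\ge1$, they give $\mu$ within $4$. So $O(n)$ operations on exponents yield an integer $\gamma$ with $\mu+1\le\gamma\le\mu+10$. Put

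$$R=2^\gamma,\qquad f(x)=\frac{F(Rx)}{A_nR^n}=\sum_{i=0}^n a_ix^i .$$

Then $a_n=1$ and $|a_i|\le2^{i-n}$, so $\sum_{i<n}|a_i|<1$. Hence the roots $z_i=\xi_i/R$ of $f$ lie in the open unit disc. Their separations are $s_i=\sigma_i/R<2$. Define

$$K=\sum_i\log\frac4{s_i}=\Sigma_F+n(\gamma+2).$$

Each term of the sum exceeds $1$, so

$$n\le K\le N+11n=O(N).\tag{1}$$

Each $a_i=(A_iR^{i-n})/A_n$ has modulus at most $1$, while $R\ge1$ and $|A_n|\ge1$. To obtain $a_i$ within $2^{-q}$, it therefore suffices to request $A_i$ and $A_n$ to $q+O(1)$ bits after the point and to use their leading $q+O(1)$ digits. This costs $\tilde O(q)$.

### Bisection

Start with the interval $[-1,1]$. Process an interval $I=[m-r,m+r]$ as follows.

> 1. Let $g(t)=f(m+9rt)$. Compute a polynomial $h$ with real dyadic coefficients such that $\|g-h\|\le\|h\|/256$. Let $\ell=a+bt$ be the part of $h$ of degree at most one.
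> 2. If $\|h-\ell\|>\|h\|/13$, **bisect** $I$ and process both halves.
> 3. Otherwise $I$ is a **leaf**. If $9|a|\le2|b|$, it yields the **candidate** $J=(m-3r,m+3r)$.

Keep a candidate if it is disjoint from all candidates kept before. At the end, output the kept intervals multiplied by $R$.

Section 5 shows how to carry out step 1. The results of Section 4 hold for every admissible choice of $h$. Note that $h\ne0$, because $g\ne0$.

## 4. Correctness and the number of intervals

**Lemma 1 (leaves).** *Let $I=[m-r,m+r]$ be a leaf. If it yields no candidate, then $f$ has no root in the disc $|z-m|\le r$. If it yields a candidate $J$, then $f$ has exactly one root in the disc $|z-m|\le9r$, and this root is real and lies in $J$.*

*Proof.* At a leaf, $\|\ell\|\ge\frac{12}{13}\|h\|$. So for $|t|\le1$,

$$|g(t)-\ell(t)|\le\Big(\frac1{256}+\frac1{13}\Big)\|h\|<\frac{12}{143}\|h\|\le\frac{|a|+|b|}{11}.\tag{2}$$

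Suppose $9|a|>2|b|$. For $|t|\le1/9$,

$$|\ell(t)|\ge|a|-\frac{|b|}9\ge\frac{|a|}2\ge\frac{|a|+|b|}{11},$$

so $g(t)\neq0$ by (2).

Suppose $9|a|\le2|b|$. For $1/3\le|t|\le1$,

$$|\ell(t)|\ge\frac{|b|}3-|a|\ge\frac{|b|}9\ge\frac{|a|+|b|}{11}.$$

By (2), $g$ has no zero in this annulus. The zero of $\ell$ has modulus at most $2/9$, so by Rouché's theorem $g$ has exactly one zero in $|t|<1/3$. That zero is real, because nonreal zeros come in conjugate pairs. ∎

In particular, $[-1,1]$ is not a leaf, since the unit disc contains $n\ge2$ roots.

For real $x$, let $z_j$ be a root nearest to $x$, and define

$$S(x)=\sum_{i\ne j}\frac1{|x-z_i|}.$$

Ties do not affect this value. For $i\ne j$ we have $s_i\le|z_i-x|+|x-z_j|\le2|x-z_i|$, that is,

$$|x-z_i|\ge s_i/2\qquad(i\ne j).\tag{3}$$

So $S$ is finite and continuous.

**Lemma 2 (bisections).** *If $[m-r,m+r]$ is bisected, then $187\,r\,S(x)>1$ for every real $x$ with $|x-m|\le2r$.*

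*Proof.* Suppose instead that $11rS(x)\le1/17$ for such an $x$, and let $z_j$ be a root nearest to $x$. Put $y(t)=m-x+9rt$, so that $\|y\|\le11r$. Then $g=\prod_i(x-z_i+y)=LE$, where

$$L=(x-z_j+y)\prod_{i\ne j}(x-z_i),\qquad E=\prod_{i\ne j}\Big(1+\frac{y}{x-z_i}\Big).$$

The polynomial $L$ has degree one in $t$. Expanding the product $E$ gives

$$\|E-1\|\le\prod_{i\ne j}\Big(1+\frac{11r}{|x-z_i|}\Big)-1\le e^{1/17}-1\le\frac1{16}.$$

Thus $16\|g-L\|\le\|L\|\le\|g\|+\|g-L\|$, and so $\|g-L\|\le\|g\|/15$.

Among all complex polynomials of degree at most one, $\ell$ is nearest to $h$ in our norm. Also $\|g\|\le\frac{257}{256}\|h\|$. Therefore

$$\|h-\ell\|\le\|h-g\|+\|g-L\|\le\Big(\frac1{256}+\frac{257}{15\cdot256}\Big)\|h\|=\frac{17}{240}\|h\|<\frac{\|h\|}{13}.$$

So the interval is not bisected, a contradiction. ∎

Every processed interval $[m-r,m+r]$ other than $[-1,1]$ has a bisected parent, with radius $2r$ and midpoint $m\pm r$. Lemma 2 for that parent gives

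$$374\,r\,S(x)>1\qquad\text{for all real }x\text{ with }|x-m|\le3r.\tag{4}$$

**Lemma 3 (tree size).** *The bisection tree has depth $O(K)$ and at most $748K$ leaves.*

*Proof.* By (3), $S(x)\le\sum_i2/s_i\le n2^K$. By (4), every radius therefore exceeds $2^{-K}/(374n)$. So the tree is finite and has depth $O(K)$.

A leaf $I$ has length $2r$, so (4) gives $\int_IS\ge1/187$. The leaves tile $[-1,1]$, and hence there are at most $187\int_{-1}^1S$ of them. By (3),

$$S(x)\le\sum_{i=1}^n\frac1{\max(|x-\operatorname{Re}z_i|,\;s_i/2)}.$$

It follows that

$$\int_{-1}^1S\le\sum_i2\int_0^2\frac{du}{\max(u,s_i/2)}=\sum_i2\Big(1+\ln\frac4{s_i}\Big)\le4K.\qquad∎$$

**The output is correct.** By Lemma 1, each candidate contains exactly one root.

Two candidates that intersect contain the same root. To see this, let the wider one be $(m-3r,m+3r)$. Then both lie in $[m-9r,m+9r]$, which contains only one root.

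Every real root lies in some leaf. By Lemma 1, that leaf yields a candidate containing the root. Either this candidate is kept, or it meets a kept candidate, which then contains the same root. The kept candidates are disjoint, so there is exactly one for each real root.

**The widths are as claimed.** Let the candidate $J=(m-3r,m+3r)$ contain $z_i$. All other roots are farther than $9r$ from $m$, so $s_i>6r$. On the other hand, $S(z_i)\le(n-1)/s_i$, so (4) gives $r>s_i/(374(n-1))$. Since $374<6\cdot64$,

$$\frac{s_i}{64(n-1)}<6r=\operatorname{width}(J)<s_i.$$

Multiplying by $R$ gives the bounds in the theorem.

## 5. Precision and bit cost

It remains to implement step 1. We first compute $g$ to a prescribed absolute error.

**Lemma 4 (Taylor shift).** *Given an interval of depth $d$ and an integer $p\ge1$, one can compute a real dyadic polynomial $h$ with $\|g-h\|\le2^{-p}$ in $\tilde O(n(p+d+n))$ bit operations. This uses the $a_i$ to $p+O(n\log n)$ bits.*

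*Proof.* Put $u_j=j!\,a_j$, $v_j=m^j/j!$ and $w_j=(9r)^j/j!$ for $0\le j\le n$. By the binomial theorem, the coefficient of $t^k$ in $g$ is

$$w_k\sum_{j=0}^{n-k}u_{k+j}v_j.\tag{5}$$

Since $|a_j|,|m|,r\le1$, all $u_j,v_j,w_j$ have modulus at most $H=10^nn!$.

We approximate these numbers by multiples of $2^{-q}$. For $u_j$, approximate $a_j$ within $2^{-q}$ and multiply by $j!$. For the others, start from $v_0=w_0=1$ and use the recurrences

$$v_j=\frac mj\,v_{j-1},\qquad w_j=\frac{9r}j\,w_{j-1},$$

rounding after each step. The multipliers have modulus at most $9$, so the error after $j$ steps is at most $10^j2^{-q}$. Thus every error is at most $H2^{-q}$.

Define $h$ by evaluating (5) exactly on these approximations. Each triple product has error at most $H^3((1+2^{-q})^3-1)\le7H^32^{-q}$. Hence

$$\|g-h\|\le7(n+1)^2H^32^{-q},$$

which is at most $2^{-p}$ for a suitable $q=p+O(n\log n)$.

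The sum in (5) is the coefficient of $X^{n-k}$ in $\big(\sum_iu_iX^{n-i}\big)\big(\sum_jv_jX^j\big)$. So all the sums come from one product of polynomials with $O(q)$-bit coefficients. The remaining work is $O(n)$ operations on numbers of $O(q+d)$ bits. ∎

To carry out step 1, apply Lemma 4 with $p=1,2,4,\dots$ until $\|h\|\ge256\cdot2^{-p}$. Then $\|g-h\|\le\|h\|/256$, as required. The loop stops at the latest when $257\cdot2^{-p}\le\|g\|$, so we need a lower bound on $\|g\|$.

Let $z_j$ be a root nearest to $m$. Landau's inequality and (3) give

$$\|g\|\ge M(g)=\prod_i\max(9r,|m-z_i|)\ge r\prod_{i\ne j}\frac{s_i}2\ge r\,2^{-K}.$$

By Lemma 3, $r=2^{-d}$ with $d=O(K)$. So the loop stops with $p=O(K)$.

By (1) and $N\ge n\log n$, the coefficients of $F$ are therefore requested to $O(N)$ bits after the point, and step 1 costs $\tilde O(nN)$. Steps 2 and 3 fit within the same bound. So does the comparison of a candidate with the at most $n$ kept ones.

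There are $O(K)=O(N)$ intervals by Lemma 3. The total cost is $\tilde O(nN^2)$, which proves the theorem for real coefficients.

## 6. Integer coefficients

**Lemma 5.** *If $F\in\mathbb Z[x]$ is square-free of degree $n\ge2$, then $\Sigma_F\le2n\log(n\|F\|)$.*

*Proof.* Suppose $P=(x-\xi)Q$ has degree at most $n$. The coefficients of $Q$ are

$$Q_k=\sum_{l>k}P_l\,\xi^{l-k-1}=-\sum_{l\le k}P_l\,\xi^{l-k-1},$$

where the second form needs $\xi\ne0$. Use the first form if $|\xi|\le1$ and the second otherwise. In both cases $|Q_k|\le\|P\|$, so $\|Q\|\le n\|P\|$.

For each $i$, choose $j$ with $|\xi_i-\xi_j|=\sigma_i$ and write $F=(x-\xi_i)(x-\xi_j)G$. Applying the last inequality twice gives $\|G\|\le n^2\|F\|$. Hence

$$|F'(\xi_i)|=\sigma_i|G(\xi_i)|\le\sigma_i\,n^2\|F\|\max(1,|\xi_i|)^{n-2}.$$

The discriminant of $F$ is a nonzero integer of modulus $|A_n|^{n-2}\prod_i|F'(\xi_i)|$. Multiplying over $i$ and using $M(F)\le\|F\|$, we obtain

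$$1\le2^{-\Sigma_F}\,(n^2\|F\|)^n\,M(F)^{n-2}\le2^{-\Sigma_F}(n\|F\|)^{2n}.\qquad∎$$

If all $A_i$ are integers with $|A_i|<2^\tau$, then $2^\Gamma\le M(F)\le\|F\|\le(n+1)2^\tau$. With Lemma 5 this gives $N=O(n(\tau+\log n))$, and so the cost is $\tilde O(n^3\tau^2)$. This completes the proof of the theorem. ∎
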